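\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A resummed master formula]{A Resummed Master Formula and Sharp Bounds for the Coefficients of the Quantum Magnusian}
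\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Magnus expansion attaches a coefficient $\omega_c(G)$ to each mixed quiver $G$. Guo, Kim, Kim, Kim, Lee and Li expressed it as an alternating sum over ordered set partitions. We show that their master formula is the member $t=0$ of a one-parameter family of closed formulas, valid for all mixed quivers. At $t=1$, blocks containing no edge disappear, and the vertices outside the blocks enter through commutator factors.

Estimating this formula term by term gives the optimal bound up to a constant, whereas the partition and permutation formulas lose an exponential factor. Over connected mixed quivers with $n$ vertices, $L$ loops and edge parameters in $[-1,1]$, the maximum of $|\omega_c|$ lies between two absolute constant multiples of
\[
 \min\{n+L,\,n^2\}\,\frac{(n-2)!}{(2\pi)^n}
\]
for all $n\ge2$ and $L\ge0$. We also treat complex edge parameters and all coefficients of the weighted order polynomial. In particular, the largest linear coefficient of the order polynomial of an $n$-element poset has order $n!/(2\pi)^n$ in absolute value.
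\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Physics motivation}
The Magnusian is the logarithm of the time-evolution operator, up to normalization, and the Magnus expansion \cite{Magnus} is its perturbation series. After Wick contraction, the term of order $n$ becomes a sum over connected graphs,
\[
 \Omega_n=\sum_{|V_G|=n}\frac{\omega_c(G)}{|\operatorname{Aut}G|}\,I(G).
\]
The integral $I(G)$ depends on the theory, but the coefficient $\omega_c(G)$ does not. For rooted trees it is the Murua coefficient \cite{Murua,CEM}. It was extended to all directed trees in \cite{KKKL}, and a recursion for loop graphs was given in \cite{Diagrammar}. These coefficients also enter the unitarity methods of \cite{KKL}.

Any large-order estimate of this graph sum needs to know how large $\omega_c(G)$ can be. Our aim is a closed formula from which the answer can be read off, uniformly in the number of loops.

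\subsection{Known formulas for the graph coefficient}
Guo, Kim, Kim, Kim, Lee and Li \cite{Hopf} defined $\omega_c$ on all mixed quivers by convolution inversion in a contraction Hopf algebra. Directed edges carry parameters $\beta_\varepsilon$ and undirected edges carry parameters $\gamma_\eta$. The physical red--blue (RB) and black--white (BW) bases correspond to $\beta_\varepsilon=\pm1$ and to $(\boldsymbol\beta,\boldsymbol\gamma)=(\mathbf0,\mathbf1)$. With $\beta_{\varepsilon,\pm}=(\beta_\varepsilon\pm1)/2$, their main theorem \cite[Theorem~6.4]{Hopf} reads
\begin{equation}\label{eq:old}
 \omega_c(G)=\prod_\eta\gamma_\eta
 \sum_{(S_1|\cdots|S_k)}\frac{(-1)^{k-1}}{k}\prod_\varepsilon\beta_{\varepsilon,\pm}.
\end{equation}
The sum is over ordered set partitions of the vertices, and the sign is $+$ exactly when the head of $\varepsilon$ is in an earlier block than its tail. For labeled posets, this expression for the linear coefficient of the order polynomial appears in the work of Shareshian, Wright and Zhao \cite{SWZ}.

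For acyclic quivers, \eqref{eq:old} collapses to a sum over permutations with weights $\pm1/\bigl(n\binom{n-1}{d}\bigr)$, where $d$ is the descent number \cite[Theorem~6.6]{Hopf}. Brandhuber et al.\ \cite{Brandhuber} independently obtained descent formulas for trees and acyclic multigraphs. Ochirov and Shi \cite{OS} compute the coefficients from the transition matrix.

The partition and permutation sums conceal large cancellations. Take the star whose $n-1$ edges point to the center, at $\boldsymbol\beta=\mathbf1$. The absolute values of the terms of \eqref{eq:old} add up to $n!\,(\log2)^{-n+o(n)}$, and those of the permutation sum add up to at least $(n-1)!/(n2^{n-1})$. The coefficient itself is the Bernoulli number $B_{n-1}$, which is $O\bigl((n-1)!/(2\pi)^n\bigr)$.

\subsection{The resummed formula and the sharp bound}
We prove that, for every mixed quiver with $n\ge2$ vertices and every $t\in\CC$,
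\begin{equation}\label{eq:intro-new}
 \omega_c(G)=\Gamma(G)\sum_{\cS=(S_1|\cdots|S_k)}(-1)^{k-1}(\ii t)^{|F|}
 \prod_{j=1}^k d_{k,j}(S_j)
 \int_{\RR^k}\rho_k(h)\int_{\cT_h^F}\Phi_\cS(\bI)\,d\bI\,dh.
\end{equation}
This is Theorem~\ref{thm:master}. The blocks $S_j$ need no longer cover the vertex set, and $F$ is the set of vertices left over. The factor $\Gamma(G)$ collects tadpoles and undirected edges, the $d_{k,j}$ are explicit polynomials, and $\rho_k$ is a product of cosecants. Each vertex of $F$ is placed on a horizontal chord of a polygonal path with heights $h$, and contributes a commutator factor to $\Phi_\cS$. At $t=0$, formula \eqref{eq:intro-new} is \eqref{eq:old}, term by term.

At $t=1$ every block must contain an edge. Let $m(G)$ be the number of pairs of distinct vertices joined by a directed edge. For parameters in $[-1,1]$, taking absolute values inside \eqref{eq:intro-new} gives
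\begin{equation}\label{eq:intro-bound}
 |\omega_c(G)|\le C_0\,m(G)\,\frac{(n-2)!}{(2\pi)^n}
\end{equation}
with an absolute constant $C_0$ (Theorem~\ref{thm:upper}). Theorem~\ref{thm:sharp} shows that this bound is attained, up to an absolute constant, at every order and every loop number. We know of no earlier bound with the rate $2\pi$ for general quivers or posets. Our $C_0$ is explicit but very large, and we do not determine the best constant. We make no claim about the integrals $I(G)$.

Two ingredients are borrowed. The first is the resolvent expansion of a logarithm, used for the Magnus series in \cite{MP,Lakos}. Its Fourier form, Lemma~\ref{lem:resolvent} below, is a variant of the expansions of modular Hamiltonians by S\'arosi--Ugajin \cite{SU} and Lashkari--Liu--Rajagopal \cite{LLR}. The second is the real tree coded by a path, whose points are our chords; see \cite{HL,Picard} for its use in integration. The new steps are the choice of the expansion point, the factorization of the edge weights over chords, and an encoding of the blocks that makes the sum over $k$ bounded.

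\subsection{Further consequences}
The number $\omega_c(G)$ is the linear coefficient of a weighted order polynomial $\chi_G(q)$. Theorem~\ref{thm:higher} extends \eqref{eq:intro-bound} to
\[
 \bigl|[q^r]\chi_G\bigr|\le \ee^{O(\sqrt r)}\,\frac{m(G)\,(n-2)!}{r!\,(2\pi)^{n-r}},
 \qquad 1\le r<n.
\]
For posets, the signs of such coefficients have been studied extensively \cite{LT,FMP}, starting from Stanley's example of the star \cite[Exercise~3.164]{Stanley}. Corollary~\ref{cor:posets} shows that the largest linear coefficient has order $n!/(2\pi)^n$, which is $n$ times the size in that example. Corollary~\ref{cor:complex} removes the restriction on the edge parameters.

\subsection{Organization}
Section~\ref{sec:functions} recalls the graph functions and realizes $\omega_c$ as a logarithm in a finite-dimensional algebra. Section~\ref{sec:master} states and proves the resummed formula. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds, and Section~\ref{sec:consequences} derives the consequences.

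\section{Graph functions}\label{sec:functions}

The definitions in this section, and Lemma~\ref{lem:linear}, are those of \cite{Hopf} in a form suited to estimates. We work over $\CC$.

\subsection{The functions \texorpdfstring{$e$ and $\omega_c$}{e and omega}}
A \emph{mixed quiver} $G$ is a finite graph with directed and undirected edges. Multiple edges and tadpoles (self-loops) are allowed. Its vertex set $V$ is assumed nonempty, and $n=|V|$. A connected $G$ with edge set $E_G$ has \emph{loop number} $L=|E_G|-n+1$. A \emph{link} is a directed edge with distinct endpoints. Put
\[
 \Gamma(G)=\prod_{\eta\text{ undirected}}\gamma_\eta
 \prod_{\varepsilon\text{ directed tadpole}}\beta_{\varepsilon,-}.
\]
Write $H\preceq G$ if $H$ is a spanning subgraph of $G$. The quotient $G_{\prec H}$ is obtained by contracting the edges of $H$ and keeping all other edges with their parameters.

\begin{definition}[$e$- and $\omega$-functions]
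Set $e(G)=0$ if $G$ has an undirected edge that is not a tadpole. Otherwise set
\[
 e(G)=(-1)^{\#\text{tadpoles}}\,\Gamma(G)\,
 \operatorname{vol}\{\xi\in(0,1)^V:\xi_v<\xi_w\text{ for every link }w\to v\}.
\]
Define $\omega$ by $\sum_{H\preceq G}e(H)\,\omega(G_{\prec H})=\ind{E_G=\emptyset}$. Let $\omega_c(G)=\omega(G)$ if $G$ is connected, and $\omega_c(G)=0$ otherwise.
\end{definition}

Contraction preserves the number of components. Hence, with $\bullet$ denoting the edgeless one-vertex graph,
\begin{equation}\label{eq:recursion}
 \sum_{H\preceq G}e(H)\,\omega_c(G_{\prec H})=\ind{G=\bullet}.
\end{equation}
This relation determines $\omega_c$ by induction on the number of edges.

\subsection{The weighted order polynomial}
For $S\subseteq V$ and $f:S\to\RR$, put
\begin{gather*}
 M(f)=\prod_{\varepsilon:w\to v}\bigl(\beta_{\varepsilon,-}+\ind{f(v)<f(w)}\bigr),\\
 \zeta(S)=\prod_\varepsilon\beta_{\varepsilon,-},\qquad
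 \oM(S)=\int_{(0,1)^S}M(\xi)\,d\xi,
\end{gather*}
where both products run over the links with both ends in $S$. We call $\beta_{\varepsilon,-}+\ind{f(v)<f(w)}$ the \emph{factor} of the link. Define
\[
 \chi_G(q)=\Gamma(G)\sum_{f:V\to[q]}M(f).
\]
Grouping the maps $f$ by their images shows that $\chi_G$ is a polynomial in $q$.

\begin{lemma}[{\cite[Section~6]{Hopf}}]\label{lem:linear}
For every mixed quiver, $\omega_c(G)=\chi_G'(0)$.
\end{lemma}

\begin{proof}
Let $\Sigma(q)=\sum_{H\preceq G}e(H)\chi_{G_{\prec H}}(q)$. If $G$ has a tadpole, the terms with and without that tadpole in $H$ cancel, so $\Sigma=0$.

Suppose that $G$ has no tadpole. Write almost every $x\in(0,q)^V$ as $x_v=f(v)-1+\xi_v$, with $f(v)\in[q]$ and $0<\xi_v<1$. Then
\[
 \beta_{\varepsilon,-}+\ind{x_v<x_w}
 =\bigl(\beta_{\varepsilon,-}+\ind{f(v)<f(w)}\bigr)+\ind{f(v)=f(w)}\ind{\xi_v<\xi_w}.
\]
Expand $M(x)$, and let $H$ consist of the links for which the second summand is chosen. The integral over $\xi$ is $e(H)$, and $f$ descends to $G_{\prec H}$. Therefore
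\[
 \Sigma(q)=\Gamma(G)\int_{(0,q)^V}M(x)\,dx=\Gamma(G)\,\oM(V)\,q^n.
\]
In both cases $\Sigma'(0)=\ind{G=\bullet}$, so $G\mapsto\chi_G'(0)$ satisfies \eqref{eq:recursion}.
\end{proof}

\subsection{The subset algebra}
For disjoint $S_1,\dots,S_k\subseteq V$, let $W(S_1,\dots,S_k)$ be the following product over the links joining two different sets: a link contributes $\beta_{\varepsilon,+}$ if its head is in the earlier set, and $\beta_{\varepsilon,-}$ otherwise. Let $\mathcal A$ have basis $x_S$, $S\subseteq V$, and product
\[
 x_Sx_{S'}=\begin{cases}W(S,S')\,x_{S\cup S'},&S\cap S'=\emptyset,\\0,&\text{otherwise.}\end{cases}
\]
For disjoint sets, both bracketings of $x_Sx_{S'}x_{S''}$ have coefficient $W(S,S',S'')$. Thus $\mathcal A$ is associative with unit $x_\emptyset$, and the other $x_S$ span a nilpotent ideal. This product is dual to the vertex-splitting coproduct of \cite{Hopf}. Put
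\[
 U=\sum_{S\subseteq V}\zeta(S)\,x_S,\qquad X=\sum_{v\in V}x_{\{v\}}.
\]
Expanding powers gives $\chi_G(q)=\Gamma(G)[x_V]U^q$ and $[x_S]X^{|S|}=|S|!\,\oM(S)$. Since $U^q=\exp(q\log U)$, we obtain
\begin{equation}\label{eq:algebra}
 \omega_c(G)=\Gamma(G)\,[x_V]\log U,\qquad [x_S]\,\ee^{zX}=z^{|S|}\,\oM(S)\quad(z\in\CC).
\end{equation}

\section{The resummed master formula}\label{sec:master}

Formula \eqref{eq:old} is the expansion of $\log U$ around $1$. We expand around $\ee^{tX}$, for a fixed $t\in\CC$.

\subsection{Statement of the formula}
A \emph{partial ordered partition} is a sequence $\cS=(S_1|\cdots|S_k)$, $k\ge1$, of disjoint nonempty subsets of $V$. Its \emph{free vertices} form the set $F=V\setminus\bigcup_jS_j$.

\begin{definition}[Block weights]
Let $D=U-\ee^{tX}$ and $Q_k=\ee^{-ktX/(k+1)}$. Define
\[
 d_{k,j}(S)=[x_S]\,Q_kD\quad(j<k),\qquad d_{k,k}(S)=[x_S]\,Q_kDQ_k.
\]
Explicitly, with $C=\emptyset$ imposed when $j<k$,
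\begin{equation}\label{eq:d}
 d_{k,j}(S)=\sum_{A\sqcup B\sqcup C=S}W(A,B,C)
 \Bigl(\frac{-kt}{k+1}\Bigr)^{|A|+|C|}\oM(A)\,\oM(C)\,
 \bigl(\zeta(B)-t^{|B|}\oM(B)\bigr).
\end{equation}
\end{definition}

For $h=(h_1,\dots,h_k)\in\RR^k$, put $h_0=h_{k+1}=0$ and $y_j=h_j-h_{j-1}$, and set
\[
 \rho_k(h)=2\pi\prod_{j=1}^{k+1}\frac1{2\sin\pi\bigl(\frac1{k+1}+\ii y_j\bigr)}.
\]
Discarding a null set, we always assume that $|h_1|,\dots,|h_k|$ are distinct and nonzero. Let $h(s)$, $0\le s\le k+1$, be the piecewise linear path with $h(j)=h_j$, and let $g(s)=|h(s)|$.

For $a>0$ different from all $|h_j|$, a \emph{chord} at level $a$ is a connected component $I=[l,r]$ of $\{g\ge a\}$. Let $\sgn(I)$ be the sign of $h$ on $I$. The set $\cT_h$ of chords carries the measure $dI$, given by Lebesgue measure on levels and counting measure within a level. Two chords at different levels are either disjoint, or one lies in the interior of the other. No endpoint of a chord is an integer.

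\begin{definition}[Chord weight]
Let $\bI=(I_v)_{v\in F}$ be chords at distinct levels, and put $I_v=\{j\}$ for $v\in S_j$. Consider a link $w\to v$ that does not lie inside a block. If $I_v\cap I_w=\emptyset$, call it \emph{separated}, and give it the weight $\beta_{\varepsilon,+}$ if $I_v$ is to the left of $I_w$ and $\beta_{\varepsilon,-}$ otherwise. In the remaining case one interval contains the other, and the vertex with the larger interval \emph{owns} the link.

For $v\in F$, let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the sets of links owned by $v$ that have head $v$ and tail $v$, respectively. Define $\Phi_\cS(\bI)$ as the product of the weights of the separated links and of the factors
\begin{equation}\label{eq:commutator}
 \sgn(I_v)\Bigl(\prod_{\mathrm{in}(v)}\beta_{\varepsilon,+}\prod_{\mathrm{out}(v)}\beta_{\varepsilon,-}
 -\prod_{\mathrm{in}(v)}\beta_{\varepsilon,-}\prod_{\mathrm{out}(v)}\beta_{\varepsilon,+}\Bigr),\qquad v\in F.
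\end{equation}
\end{definition}

The bracket in \eqref{eq:commutator} has the form of the refined spider factor in \cite[Section~11]{Hopf}.

\begin{theorem}[Resummed master formula]\label{thm:master}
For every mixed quiver $G$ and every $t\in\CC$,
\begin{equation}\label{eq:master}
\begin{split}
 \omega_c(G)=\Gamma(G)\Bigl(t\,\ind{n=1}
 +\sum_{\cS=(S_1|\cdots|S_k)}&(-1)^{k-1}(\ii t)^{|F|}\prod_{j=1}^kd_{k,j}(S_j)\\
 &\times\int_{\RR^k}\rho_k(h)\int_{\cT_h^F}\Phi_\cS(\bI)\,d\bI\,dh\Bigr),
\end{split}
\end{equation}
where $\cS$ runs over the partial ordered partitions of $V$ and the integrals converge absolutely. Moreover:
\begin{enumerate}
\item at $t=0$, only the terms with $F=\emptyset$ survive, and they are the terms of \eqref{eq:old};
\item at $t=1$, a term vanishes unless every block contains a link, and its integrand vanishes unless every free vertex owns a link.
\end{enumerate}
\end{theorem}

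\begin{example}
At $t=1$, the number of blocks is at most the matching number of $G$. For a star only $k=1$ occurs, and $\rho_1(h)=\frac\pi2\cosh^{-2}(\pi h)$ has integral $1$. A single link gives
\[
 \omega_c=d_{1,1}(V)=\beta_{\varepsilon,-}-\tfrac12(\beta_{\varepsilon,+}+\beta_{\varepsilon,-})=-\tfrac12.
\]
For $2\to1\leftarrow3$ at $\boldsymbol\beta=\mathbf1$, the terms with one free vertex are odd in $h$ and integrate to zero. Hence $\omega_c=d_{1,1}(V)=-\frac13+2\cdot\frac14=\frac16$.
\end{example}

\subsection{Proof of the formula}

\begin{lemma}[Resolvent integrals]\label{lem:resolvent}
Let $\cR_\lambda=(\ee^{tX}+\lambda)^{-1}$. For $k\ge1$ and $Z\in\mathcal A$,
\[
 \int_0^\infty\cR_\lambda(Z\cR_\lambda)^k\,d\lambda
 =\int_{\RR^k}\rho_k(h)\,
 (\ee^{\ii ty_1X}Q_k)\,Z\,(\ee^{\ii ty_2X}Q_k)\cdots Z\,(\ee^{\ii ty_{k+1}X}Q_k)\,dh.
\]
In particular, $\int_{\RR^k}\rho_k(h)\,dh=1/k$.
\end{lemma}

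\begin{proof}
Put $c=1/(k+1)$. Mellin inversion of $\int_0^\infty x^{z-1}(1+x)^{-1}dx=\pi/\sin\pi z$ gives, for real $\xi$ and $\lambda>0$,
\[
 \frac1{\ee^\xi+\lambda}=\int_\RR\frac{\lambda^{-c-\ii y}\,\ee^{(c-1+\ii y)\xi}}{2\sin\pi(c+\ii y)}\,dy.
\]
The integrand decays exponentially, so we may compare Taylor coefficients at $\xi=0$ and substitute the nilpotent element $tX$ for $\xi$. With $\lambda=\ee^s$, this gives
\[
 \lambda^c\cR_\lambda=\widehat\psi(s):=\int_\RR\ee^{-\ii ys}\psi(y)\,dy,
 \qquad \psi(y)=\frac{\ee^{\ii tyX}Q_k}{2\sin\pi(c+\ii y)}.
\]
Here $\psi$ is a Schwartz function with values in $\mathcal A$. Since $d\lambda=\lambda^{(k+1)c}ds$, the left side of the lemma is $\int_\RR\widehat\psi\,(Z\widehat\psi)^k\,ds$. By Fourier inversion, it equals $2\pi$ times the value at $0$ of the convolution $\psi*Z\psi*\cdots*Z\psi$. This is the right side, after the unimodular substitution $y_j=h_j-h_{j-1}$. For the last claim take $t=0$ and $Z=1$.
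\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
For unipotent $A$ we have $\log A=\int_0^\infty\bigl((1+\lambda)^{-1}-(A+\lambda)^{-1}\bigr)d\lambda$, as one sees by expanding in $A-1$. Also $(U+\lambda)^{-1}=\sum_{k\ge0}(-1)^k\cR_\lambda(D\cR_\lambda)^k$, and the sum is finite because $D$ has no constant term. Hence
\begin{equation}\label{eq:log}
 \log U=tX+\sum_{k\ge1}(-1)^{k-1}\int_0^\infty\cR_\lambda(D\cR_\lambda)^k\,d\lambda.
\end{equation}
By Lemma~\ref{lem:resolvent}, we must find the coefficient of $x_V$ in
\[
 \ee^{\ii ty_1X}(Q_kD)\,\ee^{\ii ty_2X}(Q_kD)\cdots\ee^{\ii ty_kX}(Q_kDQ_k)\,\ee^{\ii ty_{k+1}X}.
\]
Let $S_j$ be the set of vertices supplied by the $j$th parenthesis. By \eqref{eq:algebra}, the coefficient of $x_A$ in $\ee^{\ii ty_jX}$ is
\[
 (\ii t)^{|A|}\int_{(j-1,j)^A}M(s)\prod_{v\in A}h'(s_v)\,ds_v.
\]
Summing over the ways to distribute the free vertices among the exponentials, we find that the required coefficient is
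\begin{equation}\label{eq:unfolded}
 \sum_{(S_1|\cdots|S_k)}(\ii t)^{|F|}\prod_jd_{k,j}(S_j)
 \int_{(0,k+1)^F}W_\cS(s)\prod_{v\in F}h'(s_v)\,ds_v.
\end{equation}
Here $s_v=j$ for $v\in S_j$, and $W_\cS(s)$ is the product of the factors $\beta_{\varepsilon,-}+\ind{s_v<s_w}$ of the links $w\to v$ not inside a block.

Left endpoints of chords are the points where $g$ increases, and right endpoints are the points where it decreases. Using the level as a coordinate on each monotone piece of $g$, we get
\[
 \int_0^{k+1}\phi(s)h'(s)\,ds=\int_{\cT_h}\sgn(I)\bigl(\phi(l)-\phi(r)\bigr)\,dI
\]
for bounded measurable $\phi$. Apply this to each variable in \eqref{eq:unfolded}. We claim that the resulting integrand is
\begin{equation}\label{eq:folded}
 \prod_{v\in F}\sgn(I_v)\sum_{s\in\prod_{v\in F}\{l_v,r_v\}}(-1)^{\#\{v:\,s_v=r_v\}}\,W_\cS(s)=\Phi_\cS(\bI).
\end{equation}
Indeed, the factor of a separated link does not depend on the choice of endpoints. The factor of a link owned by $v$ depends only on $s_v$, because the interval of the other vertex lies strictly between $l_v$ and $r_v$. The sum therefore factors over $v\in F$ into the brackets \eqref{eq:commutator}.

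Together with \eqref{eq:algebra} and \eqref{eq:log}, this proves \eqref{eq:master}. The integrals converge absolutely because $\Phi_\cS$ is bounded, $\cT_h$ has mass $\frac12\sum_j|y_j|$, and $\rho_k$ decays exponentially.

At $t=0$ we have $F=\emptyset$, $d_{k,j}(S_j)=\zeta(S_j)$ and $\Phi_\cS=W(S_1,\dots,S_k)$. Since $\int\rho_k=1/k$, statement (1) follows. At $t=1$, the last factor of \eqref{eq:d} vanishes if $B$ contains no link, and \eqref{eq:commutator} vanishes if $v$ owns no link. This proves (2).
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section $t=1$ and $n\ge2$. We estimate the absolute sum
\[
 \|G\|=\sum_{\cS=(S_1|\cdots|S_k)}\prod_j|d_{k,j}(S_j)|\int_{\RR^k}|\rho_k(h)|\int_{\cT_h^F}|\Phi_\cS(\bI)|\,d\bI\,dh.
\]
Recall that $m(G)$ counts the unordered pairs of vertices joined by at least one link.

\begin{theorem}[Termwise bound]\label{thm:upper}
There is an absolute constant $C_0$ such that every mixed quiver with $n\ge2$ vertices and all parameters in $[-1,1]$ satisfies
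\[
 |\omega_c(G)|\le\|G\|\le C_0\,m(G)\,\frac{(n-2)!}{(2\pi)^n}.
\]
\end{theorem}

The first inequality follows from Theorem~\ref{thm:master}, since $|\Gamma(G)|\le1$. The rate $2\pi$ in the second arises because $\rho_k$ decays at rate $\pi$ in the total variation of the path, while the chords have only half that total measure. The main task is to sum over the number and positions of the blocks without losing a power of $n$ for each block.

\subsection{Reduction to the RB values}
The product $\prod_jd_{k,j}(S_j)\,\Phi_\cS(\bI)$ is affine in each link parameter. Hence $\|G\|$ is convex in each of them, and we may assume that all of them are $\pm1$.

For a link $w\to v$, write $v\lessdot w$ if its parameter is $1$, and $w\lessdot v$ if it is $-1$. This is the redification of \cite[Section~8]{Hopf}. The relation $\lessdot$ need not be transitive or acyclic. The factor of the link is $\ind{f(v)<f(w)}$ in the first case and $-\ind{f(w)\le f(v)}$ in the second. Therefore
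\begin{equation}\label{eq:order}
 \text{a link giving $u\lessdot v$ has factor $0$ whenever $f(u)>f(v)$.}
\end{equation}
The numbers $\zeta(B)$ and $\oM(B)$ both lie in $[0,1]$ or both lie in $[-1,0]$. Each term of \eqref{eq:d} thus has modulus at most $1$, and
\begin{equation}\label{eq:dbound}
 |d_{k,j}(S)|\le3^{|S|}.
\end{equation}

\subsection{The integral over chords}
For $0\le j\le k+1$, let $P_j$ and $R_j$ be the total increase and the total decrease of $g$ on $[0,j]$. They are the measures of the sets of chords with $l<j$ and with $r<j$, respectively. Both are nondecreasing in $j$, and
\begin{equation}\label{eq:PR}
 P_j+R_j=\sum_{i\le j}|y_i|,\qquad P_j-R_j=|h_j|.
\end{equation}
Put $T=P_{k+1}=R_{k+1}=\frac12\sum_{j=1}^{k+1}|y_j|$. For a free vertex $v$, define
\begin{align*}
 a(v)&=\max\bigl(\{0\}\cup\{j:u\lessdot v\text{ for some }u\in S_j\}\bigr),\\
 b(v)&=\min\bigl(\{k+1\}\cup\{j:v\lessdot u\text{ for some }u\in S_j\}\bigr).
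\end{align*}
Call $\cS$ \emph{compatible} if every block contains a link, $a(v)<b(v)$ for all $v\in F$, and
\begin{equation}\label{eq:compatible}
 u\in S_i,\quad v\in S_j,\quad u\lessdot v\quad\Longrightarrow\quad i\le j.
\end{equation}

\begin{lemma}\label{lem:box}
Only compatible $\cS$ contribute to $\|G\|$, and for these
\[
 \int_{\cT_h^F}|\Phi_\cS(\bI)|\,d\bI\le\prod_{v\in F}\bigl(P_{b(v)}-R_{a(v)}\bigr).
\]
\end{lemma}

\begin{proof}
We have $\beta_{\varepsilon,+}\beta_{\varepsilon,-}=0$ for every link. If $v$ owns a link, one of the two products in \eqref{eq:commutator} is therefore zero. If it owns none, they cancel. Hence $|\Phi_\cS|\le1$.

Suppose $\Phi_\cS(\bI)\ne0$. By \eqref{eq:folded}, $W_\cS(s)\ne0$ for some choice of endpoints. Then \eqref{eq:order} gives \eqref{eq:compatible}, and also $a(v)<s_v<b(v)$ for $v\in F$. In particular $l_v<b(v)$ and $r_v>a(v)$. Every chord with $r<a(v)$ has $l<b(v)$, so the chords available to $v$ have measure $P_{b(v)}-R_{a(v)}$.
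\end{proof}

\subsection{Coordinates for the path}
Call $j\in[k]$ \emph{rising} if $g$ increases immediately before $j$, and \emph{falling} otherwise. Put $p_j=P_j$ for rising $j$ and $p_j=R_j$ for falling $j$. In either case
\begin{equation}\label{eq:between}
 R_j\le p_j\le P_j.
\end{equation}
The index $1$ is rising. Let $j_*$ be the last rising index. The \emph{type} of $h$ records the signs of the $h_j$ and which indices are rising. There are at most $4^k$ types.

\begin{lemma}\label{lem:coordinates}
The following hold.
\begin{enumerate}
\item On the set of $h$ of a given type, $h\mapsto(p_1,\dots,p_k)$ is the restriction of a linear map of determinant $\pm1$.
\item The $p_j$ increase strictly along the rising indices, and also along the falling indices. Moreover $p_{j_*}=T$.
\item For each $j$ there is $p'\in\{0,p_1,\dots,p_{j-1}\}$ with $0<p_j-p'\le|y_j|$.
\end{enumerate}
\end{lemma}

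\begin{proof}
We have $\sgn y_j=\sgn h_j$ for rising $j$ and $\sgn y_j=-\sgn h_j$ for falling $j$. So the type fixes all signs in \eqref{eq:PR}, and $p_j$ is a linear form in $h_1,\dots,h_j$ in which $h_j$ has coefficient $\sgn y_j$. This proves (1).

On $[j-1,j]$, the function $g$ increases, or decreases, or decreases to $0$ and then increases. In these three cases $(P_j,R_j)$ equals
\[
 (p_j,R_{j-1}),\qquad(P_{j-1},p_j),\qquad(p_j,P_{j-1}),
\]
respectively. By induction, $P_j,R_j\in\{0,p_1,\dots,p_j\}$. Take $p'=P_{j-1}$ for rising $j$ and $p'=R_{j-1}$ for falling $j$. This gives (3) and the monotonicity in (2). Finally, $g$ decreases on $[j_*,k+1]$, so $P_{j_*}=P_{k+1}=T$.
\end{proof}

\begin{lemma}\label{lem:kernel}
The nonincreasing function $\kappa(y)=\min\{k,(1-\ee^{-2\pi y})^{-1}\}$ satisfies
\[
 |\rho_k(h)|\le2\pi k\,\ee^{-2\pi T}\prod_{j=1}^k\kappa(|y_j|),\qquad
 \int_0^\infty\kappa(y)\,\ee^{-2\pi y}dy=\frac{1+\log k}{2\pi}.
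\]
\end{lemma}

\begin{proof}
Let $c=1/(k+1)$, so that $\sin\pi c\ge2c\ge1/k$. The quantity $|\sin\pi(c+\ii y)|^2=\sin^2\pi c+\sinh^2\pi y$ is at least $\sinh^2\pi y$, and at least $\sin^2\pi c\,\cosh^2\pi y$. Hence
\[
 |2\sin\pi(c+\ii y)|^{-1}\le\kappa(|y|)\,\ee^{-\pi|y|}.
\]
Multiply these bounds and use $\kappa(|y_{k+1}|)\le k$. For the integral, substitute $u=1-\ee^{-2\pi y}$.
\end{proof}

\subsection{Cells and their enumeration}
In every set $S$ containing a link, fix once and for all a pair $u\lessdot v$. Let $u_j\lessdot v_j$ be the pair in $S_j$. Given a compatible $\cS$ and a type $\theta$, name the vertices of the pairs with $j\ne j_*$ as follows:
\begin{itemize}
\item if $j$ is rising, $u_j$ is an \emph{anchor} and $v_j$ is a \emph{rising marker};
\item if $j$ is falling, $v_j$ is an \emph{anchor} and $u_j$ is a \emph{falling marker}.
\end{itemize}
The $\ell=\sum_j(|S_j|-2)$ block vertices outside the $k$ pairs are called \emph{extra}. Let $Y$ consist of the free vertices and the anchors, so that $|Y|=n-k-1-\ell$.

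The bound in Lemma~\ref{lem:box} is the volume of the box
\begin{equation}\label{eq:z}
 R_{a(v)}<z_v<P_{b(v)},\qquad v\in F.
\end{equation}
For the anchor $v$ of $S_j$, put $z_v=p_j$. By Lemma~\ref{lem:coordinates}, the map
\[
 \bigl(h,(z_v)_{v\in F}\bigr)\longmapsto\bigl((z_v)_{v\in Y},T\bigr)
\]
is injective and measure preserving for $h$ of type $\theta$. Outside a null set, the $z_v$, $v\in Y$, are distinct points of $(0,T)$, and so define a linear order $\sigma$ on $Y$. The \emph{cell} $(\cS,\theta,\sigma)$ is the set of all $(h,(z_v)_{v\in F})$ that have type $\theta$, satisfy \eqref{eq:z}, and induce $\sigma$ in this way. By \eqref{eq:dbound} and Lemma~\ref{lem:box},
\begin{equation}\label{eq:cells}
 \|G\|\le\sum_{\text{nonempty cells}}3^{2k+\ell}\int_{\text{cell}}|\rho_k(h)|\,dh\,dz.
\end{equation}

\begin{lemma}[Weight of a cell]\label{lem:weight}
The integral over a cell is at most $k(1+\log k)^k(2\pi)^{-|Y|}$.
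\end{lemma}

\begin{proof}
The points $z_v$, $v\in Y$, cut $[0,T]$ into $|Y|+1$ intervals. Their lengths are unimodular coordinates on the cell, and add up to $T$. The points $p_1,\dots,p_k$ are the right ends of $k$ different intervals. By Lemma~\ref{lem:coordinates}(3), the interval ending at $p_j$ has length $\delta_j\le|y_j|$. Lemma~\ref{lem:kernel} gives
\[
 |\rho_k(h)|\le2\pi k\,\ee^{-2\pi T}\prod_{j=1}^k\kappa(\delta_j).
\]
Now integrate each length independently over $(0,\infty)$. Each $\delta_j$ contributes $(1+\log k)/2\pi$, and each other length contributes $1/2\pi$.
\end{proof}

\begin{lemma}[Number of cells]\label{lem:count}
The number of nonempty cells with given $k$ and $\ell$ is at most
\[
 4^k\,2^{k-1}k^\ell\,m(G)\,\frac{(n-2)!}{(k-1)!\,\ell!}.
\]
\end{lemma}

\begin{proof}
Record the following data:
\begin{enumerate}
\item the type $\theta$ and the pair $\{u_{j_*},v_{j_*}\}$;
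\item the unordered set of $k-1$ markers, and which of them are rising;
\item the set of extra vertices, and the index of the block of each;
\item the order $\sigma$ on the remaining set $Y$.
\end{enumerate}
The number of possible records is at most
\[
 4^k\,m(G)\cdot\frac{(n-2)!}{(k-1)!\,\ell!\,|Y|!}\cdot2^{k-1}k^\ell\cdot|Y|!.
\]
It remains to show that the record determines $\cS$.

Take a point of the cell. Let $v_j$ be a rising marker, and let $w\in Y$ satisfy $w\lessdot v_j$. If $w$ is free, then $b(w)\le j$, and \eqref{eq:z} gives $z_w<P_j$. If $w$ is the anchor of $S_i$, then $i\le j$ by \eqref{eq:compatible}, and \eqref{eq:between} gives $z_w\le P_i\le P_j$. Since $z_{u_j}=P_j$, the anchor $u_j$ is the $\sigma$-last element $w\in Y$ with $w\lessdot v_j$.

Now let $u_j$ be a falling marker, and let $w\in Y$ satisfy $u_j\lessdot w$. If $w$ is free, then $a(w)\ge j$ and $z_w>R_j$. If $w$ is the anchor of $S_i$, then $i\ge j$ and $z_w\ge R_i\ge R_j$. Since $z_{v_j}=R_j$, the anchor $v_j$ is the $\sigma$-first element $w\in Y$ with $u_j\lessdot w$.

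The record thus determines the anchor of each marker. By Lemma~\ref{lem:coordinates}(2), the anchors of the rising blocks occur in $\sigma$ in the order of their indices, and so do those of the falling blocks. As $\theta$ says which indices are rising, the index of every pair is determined. Item (3) then completes the blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Insert Lemmas~\ref{lem:weight} and~\ref{lem:count} into \eqref{eq:cells}, with $|Y|=n-k-1-\ell$. The sum over $\ell$ is at most $\sum_\ell(6\pi k)^\ell/\ell!=\ee^{6\pi k}$. The theorem follows with
\[
 C_0=\pi\sum_{k\ge1}\frac{k}{(k-1)!}\Bigl(144\,\pi\,\ee^{6\pi}(1+\log k)\Bigr)^k.
\]
The series converges, because the $k$th root of its $k$th term is $O((\log k)/k)$.
\end{proof}

\section{Sharpness at every loop number}\label{sec:lower}

Let $\mathcal M(n,L)$ be the maximum of $|\omega_c(G)|$ over connected mixed quivers with $n$ vertices, loop number $L$, and all parameters in $[-1,1]$.

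\begin{theorem}[Extremal size of $\omega_c$]\label{thm:sharp}
There is an absolute constant $c_0>0$ such that, for all $n\ge2$ and $L\ge0$,
\[
 c_0\,\mu\,\frac{(n-2)!}{(2\pi)^n}\le\mathcal M(n,L)\le C_0\,\mu\,\frac{(n-2)!}{(2\pi)^n},
 \qquad\mu=\min\Bigl\{n-1+L,\binom n2\Bigr\}.
\]
The lower bound is achieved by acyclic quivers with all parameters $\pm1$.
\end{theorem}

\subsection{Complete bipartite quivers}
Let $K(a;b_1,b_2)$ have vertex set $A\sqcup A_1\sqcup A_2$, with parts of sizes $a,b_1,b_2$. For each $v\in A$, it has a link $w\to v$ with parameter $1$ for every $w\in A_1$, and a link $v\to w$ with parameter $-1$ for every $w\in A_2$. This quiver is acyclic. For $b_2=0$ it is the Hasse diagram of an ordinal sum of two antichains, a family used by Liu and Tsuchiya \cite{LT} to produce negative Ehrhart coefficients.

\begin{proposition}\label{prop:bipartite}
Put $n=a+b_1+b_2$ and $d=b_1-b_2$. Let $\tau_n=\cos$ for odd $n$ and $\tau_n=\sin$ for even $n$. As $n\to\infty$, uniformly in $1\le a\le n/2$ and in $d$,
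\[
 |\omega_c(K(a;b_1,b_2))|=\frac{4\,n!}{(2\pi)^n}\,\sin\frac{\pi a}n\,
 \Bigl(\Bigl|\tau_n\Bigl(\frac{\pi d}n\Bigr)\Bigr|+o(1)\Bigr).
\]
\end{proposition}

\begin{proof}
Classifying the maps $f$ by $x=\max f(A)-1$ gives
\[
 \chi(q)=\pm\sum_{x=0}^{q-1}\bigl((x+1)^a-x^a\bigr)(q-x-1)^{b_1}(q-x)^{b_2}.
\]
We have $\sum_{x=0}^{q-1}x^j=B_jq+O(q^2)$, where $B_1=-\frac12$. So $\chi'(0)$ is obtained by setting $q=0$ in the summand and replacing $x^j$ by $B_j$. We use the classical representation
\[
 B_j=\int_\RR\bigl(-\tfrac12+\ii y\bigr)^j\rho_1(y)\,dy,\qquad\rho_1(y)=\frac{\pi}{2\cosh^2\pi y},
\]
which follows from $\int\ee^{\ii ys}\rho_1(y)\,dy=(s/2)/\sinh(s/2)$. It yields
\[
 \omega_c=\pm\int_\RR\bigl((x+1)^a-x^a\bigr)(x+1)^{b_1}x^{b_2}\rho_1(y)\,dy,\qquad x=-\tfrac12+\ii y.
\]
For $y>0$ write $y+\frac\ii2=\varrho\,\ee^{\ii\phi}$, with $0<\phi<\pi/2$. Then $x=\ii\varrho\,\ee^{\ii\phi}$ and $x+1=\ii\varrho\,\ee^{-\ii\phi}$. The values of the integrand at $\pm y$ are complex conjugate, so
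\[
 \omega_c=\pm4\int_0^\infty\varrho^n\sin(a\phi)\,\tau_n(d\phi)\,\rho_1(y)\,dy.
\]

We have $\varrho^n\rho_1(y)\le2\pi\ee^\pi(y+\frac12)^n\ee^{-2\pi(y+1/2)}$. By the Chernoff bound for the gamma distribution, the range $|2\pi y-n|>n^{2/3}$ contributes $O\bigl(n^{-2}\,n!/(2\pi)^n\bigr)$. This is negligible, since $\sin(\pi a/n)\ge2a/n\ge2/n$.

In the remaining range, $\varrho^n\rho_1(y)=(1+o(1))\,2\pi y^n\ee^{-2\pi y}$ and $n\phi=\pi+o(1)$. Hence, uniformly,
\[
 \sin(a\phi)=(1+o(1))\sin(\pi a/n),\qquad\tau_n(d\phi)=\tau_n(\pi d/n)+o(1).
\]
The integral of $2\pi y^n\ee^{-2\pi y}$ over this range is $(1+o(1))\,n!/(2\pi)^n$.
\end{proof}

\subsection{Proof of the two-sided estimate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The graphs in question have $n-1+L$ edges, so $m(G)\le\mu$. Theorem~\ref{thm:upper} gives the upper bound.

The factor of a link with parameter $\pm1$ takes values in $\{0,1\}$ or in $\{0,-1\}$. Duplicating such a link therefore changes $\omega_c$ at most by a sign. For the lower bound it is thus enough to find a connected example with at most $n-1+L$ links.

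Let $a=\lfloor\mu/(n-1)\rfloor$. Then $1\le a\le n/2$, $a(n-a)\le\mu$, and
\[
 \sin\frac{\pi a}{n}\ge\frac{2a}n\ge\frac{\mu}{n(n-1)}.
\]
Choose $d\equiv n-a\pmod2$, with $d\in\{0,1\}$ for odd $n$ and $d\in\{n/2-1,n/2\}$ for even $n$. Put $b_1=(n-a+d)/2$ and $b_2=(n-a-d)/2$. Proposition~\ref{prop:bipartite} gives
\[
 \mathcal M(n,L)\ge(4-o(1))\,\mu\,\frac{(n-2)!}{(2\pi)^n},
\]
uniformly in $L$. For the finitely many remaining $n$, use $\mu\le\binom n2$ and the directed path with $\boldsymbol\beta=\mathbf1$. It has $\chi(q)=\binom qn$, and so $|\omega_c|=1/n$.
\end{proof}

\begin{remark}[Trees and the BW basis]
For connected $G$, the polynomial $\omega_c(G)$ has total degree at most $L$ in the edge parameters \cite[Corollary~5.5]{Hopf}. In particular it is constant for a tree. The case $L=0$ therefore says that the largest Murua coefficient of a directed tree has order $(n-1)!/(2\pi)^n$. Adding undirected edges with $\gamma_\eta=1$ does not change $\chi_G$. Hence the order in Theorem~\ref{thm:sharp} is also attained at the BW point whenever $L=O(n)$.
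\end{remark}

\section{Order polynomials and complex parameters}\label{sec:consequences}

The dependence of Theorem~\ref{thm:upper} on $m(G)$ allows us to pass from $\log U$ to all of its powers.

\subsection{Higher coefficients}

\begin{theorem}[All coefficients]\label{thm:higher}
If all parameters of $G$ lie in $[-1,1]$ and $1\le r<n$, then
\[
 \bigl|[q^r]\chi_G\bigr|\le\ee^{2\sqrt{C_0r}}\;\frac{m(G)\,(n-2)!}{r!\,(2\pi)^{n-r}}.
\]
\end{theorem}

\begin{proof}
The coefficient is affine in each link parameter, so we may assume that these are $\pm1$. Let $G_S$ be the quiver formed by $S$ and the links inside it. The coefficient of $x_S$ in a product involves only subsets of $S$, so $[x_S]\log U=\omega_c(G_S)$. Expanding $\exp(q\log U)$, as in \cite[Section~2]{SWZ}, gives
\[
 [q^r]\chi_G=\frac{\Gamma(G)}{r!}\sum_{(A_1|\cdots|A_r)}W(A_1,\dots,A_r)\prod_i\omega_c(G_{A_i}),
\]
where the sum is over ordered set partitions of $V$.

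Let $S_1,\dots,S_p$ be the blocks of size at least $2$, in order. Then $1\le p\le r$, and there are $s=r-p$ singleton blocks, each with coefficient $1$. A given sequence $(S_1,\dots,S_p)$ arises from $r!/p!$ partitions, and it satisfies \eqref{eq:compatible} if $W\ne0$. Theorem~\ref{thm:upper} gives
\[
 \bigl|[q^r]\chi_G\bigr|\le\sum_{p=1}^r\frac{C_0^p\,N_p}{p!\,(2\pi)^{n-s}},
 \qquad N_p=\sum_{(S_1,\dots,S_p)}\prod_jm(G_{S_j})\,(|S_j|-2)!.
\]
The last sum is over sequences that satisfy \eqref{eq:compatible} and cover $n-s$ vertices.

The number $N_p$ is at most the number of ways to choose such a sequence and to write each $S_j$ as a word ending in two letters $u_jv_j$ with $u_j\lessdot v_j$. Concatenate these words, and delete $v_1,\dots,v_{p-1}$ and $u_p,v_p$. For $j<p$, condition \eqref{eq:compatible} shows that $u_j$ is the last remaining letter $w$ with $w\lessdot v_j$. Fix in advance one admissible order for each linked pair, and use only that order for the final two letters. Then the original words are determined by the shortened word, the set $\{v_1,\dots,v_{p-1}\}$ and the pair $\{u_p,v_p\}$. Counting these data gives
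\[
 N_p\le m(G)\,\frac{(n-2)!}{(p-1)!\,s!}.
\]
Finally use $1/s!\le r^p/r!$ and $p\le2^p$, together with
\[
 \sum_{p\ge1}\frac{(C_0r/2\pi)^p}{p!\,(p-1)!}\le\sum_{p\ge1}\frac{(C_0r)^p}{p!^2}\le\ee^{2\sqrt{C_0r}}.\qedhere
\]
\end{proof}

\begin{remark}
The star $K(1;n-1,0)$ has $m=n-1$ and $[q^r]\chi=\frac1n\binom nrB_{n-r}$. When $n-r$ is even and positive, this has modulus at least $2(n-1)!/\bigl(r!\,(2\pi)^{n-r}\bigr)$. For these values, Theorem~\ref{thm:higher} is optimal apart from the factor $\ee^{O(\sqrt r)}$.
\end{remark}

\begin{corollary}[Posets]\label{cor:posets}
The order polynomial of a poset with $n$ elements and $m$ cover relations obeys the bound of Theorem~\ref{thm:higher} with $m(G)=m$. Over all posets with $n\ge2$ elements, the largest absolute value of the linear coefficient lies between two positive absolute constant multiples of $n!/(2\pi)^n$.
\end{corollary}

\begin{proof}
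Let $G$ be the Hasse diagram, directed downward, with $\boldsymbol\beta=\mathbf1$. Then $\chi_G$ is the strict order polynomial. By reciprocity \cite[Section~3.15]{Stanley}, the order polynomial is $(-1)^n\chi_G(-q)$. The upper bounds follow, since $m\le\binom n2$. For the lower bound, take $a=\lfloor n/4\rfloor$ and $b_2=0$ in Proposition~\ref{prop:bipartite}, which gives $(2+o(1))\,n!/(2\pi)^n$. Chains cover the small values of $n$.
\end{proof}

\subsection{Arbitrary edge parameters}

\begin{corollary}\label{cor:complex}
Let $G$ be connected, with $n\ge2$ vertices and loop number $L$. If its parameters are complex numbers of modulus at most $b$, where $b>0$, then
\[
 |\omega_c(G)|\le C_0\bigl(b+\sqrt{b^2+1}\bigr)^L\,m(G)\,\frac{(n-2)!}{(2\pi)^n}.
\]
\end{corollary}

\begin{proof}
We use Bernstein's classical argument for the growth of polynomials. Put $z_0=b+\sqrt{b^2+1}$, so that $(z_0-z_0^{-1})/2=b$. Each parameter can be written as $(\alpha z_0+\bar\alpha z_0^{-1})/2$, with its own $\alpha$ of modulus at most $1$. Replace $z_0$ by a variable $z$, and call the resulting coefficient $f(z)$. On $|z|=1$ all parameters lie in $[-1,1]$, so Theorem~\ref{thm:upper} bounds $|f(z)|$. Since $\omega_c(G)$ has total degree at most $L$ \cite[Corollary~5.5]{Hopf}, the function $z^{-L}f(z)$ is a polynomial in $z^{-1}$. The maximum principle gives $|f(z_0)|\le z_0^L\max_{|z|=1}|f(z)|$.
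\end{proof}

\end{document}
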